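\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ecodim}{ecodim}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
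\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Drinfeld--Grinberg--Kazhdan theorem along a contact locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chiu's version of the Drinfeld--Grinberg--Kazhdan theorem for arcs that need not be rational. Division with remainder and one Taylor expansion show that the completion of the arc space along a suitable contact locus is a product. The statement at each arc follows by localization. It holds over any ground field and involves no extension of residue fields. We also recover the generic constancy of the embedding codimension.
\end{abstract}

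\maketitle

\section*{Introduction}

The arc space $X_\infty$ of a variety $X$ over a field $k$ is rarely Noetherian, but outside $(\Sing X)_\infty$ its singularities have finite-dimensional models. Write $(Y,y)$ for the formal neighborhood of a point $y$ of a scheme $Y$. If $\dim X>0$ and $\alpha$ is a $k$-rational arc outside $(\Sing X)_\infty$, then $(X_\infty,\alpha)$ is the formal neighborhood of a point of $Z\times\A^\N$, with $Z$ of finite type over $k$. This is due to Grinberg and Kazhdan \cite{GK00} in characteristic $0$ and to Drinfeld \cite{Dri02} in general.

Many arcs of interest in birational geometry, such as the generic points of maximal divisorial sets, are not rational. Chiu \cite{Chi25} extended the theorem to such arcs for perfect $k$. In his result a single $Z$ serves for all points of a locally closed subscheme through a given arc, and the formal neighborhoods become isomorphic after a finite separable extension of coefficient fields. The proof runs Drinfeld's argument over the residue field of each arc. It then controls the resulting field extension by a theorem of Chiu, de Fernex and Docampo \cite[Theorem 3.1]{CdFD24}, and returns to local rings by way of coefficient fields and base change of pro-objects.

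We give a direct proof of the following sharper statement.

\begin{introtheorem}
\label{intro:dgk}
Let $k$ be any field and $X$ a $k$-scheme locally of finite type. Suppose that the generic point of the arc $\beta\in X_\infty$ maps to a point where $X$ is smooth of dimension $n$. Then $\beta$ lies in a locally closed subscheme $V\subset X_\infty$ that admits a closed immersion
\[
\mu\colon V\to Z\times(\A^n)_\infty,
\]
with $Z$ of finite type over $k$, such that for every $\alpha\in V$ there is a $k$-isomorphism
\[
(X_\infty,\alpha)\simeq\bigl(Z\times(\A^n)_\infty,\mu(\alpha)\bigr)
\]
which agrees with $\mu$ on residue fields.
\end{introtheorem}

For $n\geq1$ we have $(\A^n)_\infty\simeq\A^\N$, so this is the main theorem of \cite{Chi25}, with trivial field extension and with no hypothesis on $k$. For $n=0$ the second factor is a point, as it is in \cite[Theorem 2.6]{Chi25}. The example $X=\Spec k$ shows that it has to be.

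The idea is to complete along all of $V$ before looking at any point. Here $V$ is the locus where a multiple $\delta$ of a Jacobian minor has a fixed order. Given an arc $(x,y)$ infinitesimally close to $V$, we record the remainders of
\[
\delta,\quad x,\quad y\qquad\text{on division by}\qquad t\delta,\quad t\delta^2,\quad t\delta.
\]
These remainders satisfy finitely many equations, which define $Z$. The quotient of $x$ is free. The quotient $\theta$ of $y$ is subject to an equation $\theta+c+tH(\theta)=0$, which has exactly one solution over any ring. Since no initial solution has to be chosen, the computation takes place over the whole of $V$, and residue fields play no part in it. Thus we need neither \cite{CdFD24}, nor coefficient fields, nor completed base change, and $\mu$ comes out of the same computation. The induction over square-zero extensions in \cite{Dri02}, and the tower of schemes that replaces it in \cite[\S3]{Dri18}, are not needed either. The only outside inputs are the Jacobian criterion and Yoneda's lemma.

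Much of the method comes from earlier work. The passage to a complete intersection, the truncation modulo a varying polynomial $q$, and the equations involving the adjugate matrix are Drinfeld's \cite{Dri02}, who traces the approach to Finkelberg and Mirkovi\'c. Drinfeld also observed that Newton's step is only \'etale at the precision used in \cite{Chi25}, and is an isomorphism at higher precision \cite[\S3.2]{Dri18}. Ng\^o \cite{Ngo17} and Bouthier \cite{Bou}, following work of Bouthier and Kazhdan, carried the construction over to general rings, and \cite{Ngo17} includes Weierstrass factorization across a nilpotent ideal. As we recall it, division by $tq$ in place of $q$ also occurs in that line of work, and we claim no credit for the device. Product decompositions of strata such as $V$ are due to Hauser and Woblistin \cite{HW21}, who also reprove the theorem at rational arcs; compare \cite[Lemma 4.1]{DL99}. Our contribution is to arrange these ideas into a single bijection, Proposition~\ref{p:bijection}, which treats the stratum and its thickenings together and makes the additional machinery of \cite{Chi25} unnecessary.

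Theorem~\ref{intro:dgk} is proved in Sections~\ref{s:prelim} and~\ref{s:dgk}. In Section~\ref{s:ecodim} we deduce Chiu's application to the embedding codimension of \cite{CdFD22}.

\begin{introtheorem}[\cite{Chi25}]
\label{intro:ecodim}
Suppose that $k$ is perfect and $X$ is locally of finite type over $k$. Every irreducible closed subset $W\not\subset(\Sing X)_\infty$ of $X_\infty$ has a dense open subset on which $\ecodim(\cO_{X_\infty,\alpha})$ takes a single finite value.
\end{introtheorem}

\section{Preliminaries}
\label{s:prelim}

Rings are commutative algebras over an arbitrary field $k$, and ring maps are $k$-linear. We write $\Sing X$ for the locus where $X$ is not smooth over $k$. The formal neighborhood $(Y,y)$ is $\Spf\varprojlim_i\cO_{Y,y}/\fm_y^i$, with the limit topology.

\subsection{Weierstrass division}

\begin{definition}
A \emph{pair} $(R,J)$ is a ring with an ideal. A morphism $(R,J)\to(R',J')$ is a ring map that sends $J$ into $J'$. The pair is \emph{nilpotent} if $J^i=0$ for some $i$. In that case, a series $g=\sum g_jt^j\in R[[t]]$ has \emph{order $e$ modulo $J$} if $g_0,\ldots,g_{e-1}\in J$ and $g_e$ is a unit.
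\end{definition}

Equivalently, the image of $g$ in $(R/J)[[t]]$ is $t^e$ times a unit. Hence orders add in products, and units have order $0$. We include the usual perturbation proof of the division theorem; compare \cite[IV, \S9]{Lan02}.

\begin{lemma}
\label{l:division}
Let $(R,J)$ be a nilpotent pair and let $g\in R[[t]]$ have order $e$ modulo $J$. Then the map
\[
R[t]_{<e}\oplus R[[t]]\to R[[t]],\qquad (r,v)\mapsto r+gv
\]
is bijective. In particular, $g$ is a nonzerodivisor. If moreover $g$ is a polynomial of degree $e$, then $gR[[t]]\cap R[t]=gR[t]$.
\end{lemma}

\begin{proof}
Write $g=a+t^eb$ with $a\in J[t]$ and $b$ a unit. The map $\Lambda(r,v)=r+t^ebv$ is bijective, and the map in question is $(1+E)\circ\Lambda$, where
\[
E\Bigl(\sum_{j\geq0}c_jt^j\Bigr)=ab^{-1}\sum_{j\geq0}c_{j+e}t^j.
\]
Every series in the image of $E^i$ has coefficients in $J^i$. So $E$ is nilpotent and $1+E$ is bijective. If $g$ is a polynomial of degree $e$, its leading coefficient is a unit, and by uniqueness the division of a polynomial by $g$ is Euclidean division.
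\end{proof}

\subsection{Describing completions via nilpotent pairs}

\begin{lemma}
\label{l:yoneda}
Let $(C,\fa)$ and $(D,\fb)$ be pairs. Suppose given bijections
\[
\Hom\bigl((C,\fa),(R,J)\bigr)\simeq\Hom\bigl((D,\fb),(R,J)\bigr),
\]
natural in the nilpotent pair $(R,J)$. They are induced by compatible isomorphisms $\varphi_i\colon D/\fb^i\to C/\fa^i$, $i\geq1$. If primes $\fq\supset\fb$ and $\fp\supset\fa$ correspond under $\varphi_1$, then the $\varphi_i$ induce compatible isomorphisms $D_\fq/\fq^iD_\fq\simeq C_\fp/\fp^iC_\fp$.
\end{lemma}

\begin{proof}
On pairs with $J^i=0$, the two functors are represented by $(C/\fa^i,\fa/\fa^i)$ and $(D/\fb^i,\fb/\fb^i)$. Yoneda's lemma gives $\varphi_i$, and naturality gives compatibility. Since $\varphi_i$ lifts $\varphi_1$, it carries $\fq/\fb^i$ onto $\fp/\fa^i$. Localize at these primes and divide by their $i$-th powers, noting that $\fb^i\subset\fq^i$ and $\fa^i\subset\fp^i$.
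\end{proof}

\subsection{Arc spaces}

If $X$ is affine, then $X_\infty$ is the affine scheme with $X_\infty(R)=X(R[[t]])$. A function $g$ on $X$ gives functions $g^{(j)}$ on $X_\infty$, whose value at an arc $z$ is the coefficient of $t^j$ in $g(z)$. In general, $X_\infty$ is covered by the open subschemes $U_\infty$, where $U\subset X$ is affine open. A point $\alpha\in X_\infty$ with residue field $k_\alpha$ gives a morphism $\Spec k_\alpha[[t]]\to X$. We denote the images of the closed and generic points by $\alpha(0)$ and $\alpha(\eta)$. Thus $\alpha\notin(\Sing X)_\infty$ means that $X$ is smooth at $\alpha(\eta)$.

\section{Proof of the Drinfeld--Grinberg--Kazhdan theorem}
\label{s:dgk}

\subsection{Choice of equations}

Let $X$, $\beta$ and $n$ be as in Theorem~\ref{intro:dgk}. After passing to an affine neighborhood of $\beta(0)$, we may assume that $X\subset\A^{n+m}$ is closed, with ideal $I$. By the Jacobian criterion \cite[\S2.2, Proposition 7]{BLR90}, there are $f_1,\ldots,f_m\in I$ which generate $I$ near $\beta(\eta)$ and whose Jacobian matrix has rank $m$ there. Regard $f=(f_1,\ldots,f_m)$ as a column vector. Name the coordinates $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_m)$ so that the square block $f_y$ of the Jacobian matrix $(f_x\mid f_y)$ is invertible at $\beta(\eta)$.

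Choose a polynomial $h$, nonzero at $\beta(\eta)$, with $hI\subset(f_1,\ldots,f_m)$. Put $\delta\coloneqq h\det f_y$ and $B\coloneqq h\adj(f_y)$, where $\adj$ is the adjugate. Then
\begin{equation}
\label{eq:setup}
Bf_y=f_yB=\delta\cdot1_m,\qquad \delta I\subset(f_1,\ldots,f_m)\subset I.
\end{equation}
The series $\delta(\beta)\in k_\beta[[t]]$ is nonzero. Let $d$ be its order, and set
\[
C\coloneqq\cO(X_\infty)[1/\delta^{(d)}],\qquad
\fa\coloneqq(\delta^{(0)},\ldots,\delta^{(d-1)})\subset C,\qquad
V\coloneqq\Spec C/\fa.
\]
The contact locus $V$ is locally closed in $X_\infty$ and contains $\beta$.

\subsection{The scheme of formal models}

For a ring $R$, let $Z(R)$ be the set of triples
\[
(q,\bar x,\bar y)\in R[t]_{\leq d}\times R[t]_{\leq2d}^n\times R[t]_{\leq d}^m
\]
such that the coefficient $q_d$ of $q=\sum q_jt^j$ is a unit and $\bar z\coloneqq(\bar x,\bar y)$ satisfies the following congruences in $R[t]$:
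\begin{align}
\delta(\bar z)&\equiv q\pmod{tq},\label{eq:Z1}\\
B(\bar z)f(\bar z)&\equiv0\pmod{tq^2}.\label{eq:Z2}
\end{align}
Each congruence asserts the vanishing of Euclidean remainders. The coefficients of these remainders are polynomials in $q_d^{-1}$ and the coefficients of $q,\bar x,\bar y$. Hence $Z$ is an affine scheme of finite type over $k$. Set
\[
D\coloneqq\cO\bigl(Z\times(\A^n)_\infty\bigr),\qquad \fb\coloneqq(q_0,\ldots,q_{d-1})\subset D.
\]

\subsection{A bijection over nilpotent pairs}

\begin{proposition}
\label{p:bijection}
For nilpotent pairs $(R,J)$ there is a natural bijection between
\begin{enumerate}
\item[(a)] arcs $z\in X(R[[t]])$ such that $\delta(z)$ has order $d$ modulo $J$, and
\item[(b)] points $(q,\bar x,\bar y;\xi)\in Z(R)\times R[[t]]^n$ such that $q$ has order $d$ modulo $J$.
\end{enumerate}
Two elements correspond if and only if, for some $\theta\in R[[t]]^m$,
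\begin{equation}
\label{eq:coordinates}
z=(\bar x+tq^2\xi,\ \bar y+tq\theta).
\end{equation}
\end{proposition}

\begin{proof}
Call a tuple
\[
(q,\bar x,\bar y,\xi,\theta)\in R[t]_{\leq d}\times R[t]_{\leq2d}^n\times R[t]_{\leq d}^m\times R[[t]]^n\times R[[t]]^m
\]
\emph{admissible} if $q$ has order $d$ modulo $J$ and \eqref{eq:Z1} holds. For such $q$, the polynomials $tq$ and $tq^2$ have degree and order $d+1$ and $2d+1$ respectively. By Lemma~\ref{l:division} we may therefore read \eqref{eq:Z1} and \eqref{eq:Z2} in $R[[t]]$.

\smallskip
\emph{Step 1. Formula \eqref{eq:coordinates} is a bijection from admissible tuples to those $z\in R[[t]]^{n+m}$ for which $\delta(z)$ has order $d$ modulo $J$.}

Whenever \eqref{eq:coordinates} holds, we have $\delta(z)\equiv\delta(\bar z)$ modulo $tq$. Then \eqref{eq:Z1} says that $\delta(z)$ and $q$ differ by a factor in the group $1+tR[[t]]$. This relation is symmetric, so it is equivalent to
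\begin{equation}
\label{eq:remainder}
\delta(z)\equiv q\pmod{t\delta(z)}.
\end{equation}
In particular, an admissible tuple gives a $z$ for which $\delta(z)$ has order $d$. Conversely, let $z=(x,y)$ be given with $\delta(z)$ of order $d$. By Lemma~\ref{l:division}, exactly one $q\in R[t]_{\leq d}$ satisfies \eqref{eq:remainder}. It is a unit multiple of $\delta(z)$, so it has order $d$. Dividing $x$ by $tq^2$ and $y$ by $tq$ gives unique $\bar x,\xi,\bar y,\theta$ satisfying \eqref{eq:coordinates}, and the tuple is admissible by \eqref{eq:remainder}.

\smallskip
\emph{Step 2. Fix the entries $q,\bar x,\bar y,\xi$ of an admissible tuple. If \eqref{eq:Z2} holds, then $z$ lies on $X$ for exactly one $\theta$. Otherwise it does so for no $\theta$.}

Both $\delta(\bar z)$ and $\delta(z)$ are unit multiples of $q$, hence nonzerodivisors. It follows that
\[
z\in X(R[[t]])\iff B(\bar z)f(z)=0.
\]
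Indeed, multiplying the equation on the right by $f_y(\bar z)$ gives $\delta(\bar z)f(z)=0$, so $f(z)=0$. By \eqref{eq:setup} we then have $\delta(z)g(z)=0$, and so $g(z)=0$, for all $g\in I$. The other implication is clear.

The increment $z-\bar z=tq\,(q\xi,\theta)$ is a multiple of $tq$. Taylor expansion therefore gives
\[
f(z)=f(\bar z)+tq^2f_x(\bar z)\xi+tqf_y(\bar z)\theta+t^2q^2G(\theta),
\]
where $G$ is a vector of polynomials over $R[[t]]$ that depends only on the fixed entries. Write $\delta(\bar z)=q(1+tu)$ and multiply by $B(\bar z)$. With $H(\theta)\coloneqq u\theta+B(\bar z)G(\theta)$, the result is
\[
B(\bar z)f(z)=B(\bar z)f(\bar z)+tq^2\bigl(\theta+B(\bar z)f_x(\bar z)\xi+tH(\theta)\bigr).
\]
This can vanish only if \eqref{eq:Z2} holds. In that case we cancel the nonzerodivisor $tq^2$, and the condition on $\theta$ becomes
\[
\theta+c+tH(\theta)=0,
\]
where $c\in R[[t]]^m$ is independent of $\theta$. The coefficient of $t^j$ in $tH(\theta)$ involves only the coefficients of $\theta$ in degrees less than $j$. So the equation is a recursion for the coefficients of $\theta$, and it has exactly one solution.

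\smallskip
By Step 1, the set (a) is identified with the admissible tuples for which $z$ lies on $X$. By Step 2, forgetting $\theta$ identifies these with the set (b). The bijection is natural because morphisms of pairs preserve \eqref{eq:coordinates}.
\end{proof}

\subsection{Formal neighborhoods}

\begin{proof}[Proof of Theorem~\ref{intro:dgk}]
The sets (a) and (b) are the sets of morphisms to $(R,J)$ from $(C,\fa)$ and from $(D,\fb)$. Lemma~\ref{l:yoneda} gives compatible isomorphisms
\begin{equation}
\label{eq:thickenings}
D/\fb^i\simeq C/\fa^i\qquad(i\geq1).
\end{equation}
The one for $i=1$ defines a closed immersion $\mu\colon V\simeq\Spec D/\fb\subset Z\times(\A^n)_\infty$. For $\alpha\in V$, the same lemma gives compatible isomorphisms
\begin{equation}
\label{eq:local}
\cO_{Z\times(\A^n)_\infty,\mu(\alpha)}/\fm_{\mu(\alpha)}^i\simeq\cO_{X_\infty,\alpha}/\fm_\alpha^i\qquad(i\geq1),
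\end{equation}
the first of which is induced by $\mu$. Now take the inverse limit.
\end{proof}

\begin{remark}
The isomorphisms \eqref{eq:thickenings} say more than Theorem~\ref{intro:dgk}. The completion of $X_\infty$ along $V$ is the product of $(\A^n)_\infty$ with the completion of $Z$ along $q_0=\dots=q_{d-1}=0$. Taking $J=0$ also makes $\mu$ explicit: $q=\delta^{(d)}t^d$, the polynomials $\bar x$ and $\bar y$ are the truncations of $x$ and $y$ to degrees at most $2d$ and $d$, and $\xi=(x-\bar x)/(tq^2)$.
\end{remark}

\begin{remark}
The morphism of \cite{Chi25} remembers $x$, but remembers $y$ only modulo $t^d$. This is the source of the field extension there. For example, let $X$ be the surface $y^2=x_1^2x_2$ in characteristic different from $2$, with $\delta=2y$. Take indeterminates $a_i,v_j$ and consider the arc
\[
x_1=\sum_{i\geq1}a_it^i,\qquad x_2=v^2,\qquad y=x_1v,\qquad\text{where }v=\sum_{j\geq0}v_jt^j.
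\]
Its residue field is $k(a_i,v_j)$, and $d=1$. Since $y\equiv0$ modulo $t$, the shorter truncation sees only the subfield generated by the coefficients of $x$. This subfield is proper, being fixed by $v\mapsto-v$. The next coefficient of $y$ is $a_1v_0$, and it recovers $v$.
\end{remark}

\section{Application to embedding codimension}
\label{s:ecodim}

For a local ring $(S,\fn)$ with residue field $L$, the embedding codimension $\ecodim(S)$ is the height of the kernel of $\Sym_L(\fn/\fn^2)\to\gr S$; see \cite{CdFD22}. It depends only on the graded ring $\gr S$, and it equals $\edim S-\dim S$ when $S$ is Noetherian. To obtain Theorem~\ref{intro:ecodim} we follow the plan of \cite[\S3]{Chi25}: remove the affine factor, then argue on $Z$.

\subsection{Removing the affine factor}

\begin{lemma}
\label{l:affine-factor}
Let $Z$ be of finite type over $k$, and let $\gamma\in Z\times\A^\N$ lie over $s\in Z$. Then $\ecodim(\cO_{Z\times\A^\N,\gamma})=\ecodim(\cO_{Z,s})$.
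\end{lemma}

\begin{proof}
Let $(S_i,\fn_i,L_i)$ be the local ring of $Z\times\A^i$ at the image of $\gamma$. The direct limit $(S,\fn,L)$ of these rings is the local ring at $\gamma$. Each $S_{i+1}$ is the localization of $S_i[T]$ at a prime of the form $\fn_iS_i[T]$ or $(\fn_i,P)$, with $P$ monic of positive degree. In these two cases consider, respectively,
\[
S_i\to S_{i+1}\qquad\text{and}\qquad S_i[U]_{(\fn_i,U)}\to S_{i+1},\quad U\mapsto P.
\]
Both maps are flat, the second because $S_i[T]$ is free over $S_i[P]$. In both, the maximal ideal of the source generates that of the target. Such a map changes the associated graded ring only by extension of the residue field. Thus $\gr S_{i+1}$ is $\gr S_i\otimes_{L_i}L_{i+1}$ with at most one variable of degree one adjoined.

Write $\gr S_0=L_0[w]/\mathfrak c$, where $w=(w_1,\ldots,w_e)$ is a basis of $\fn_0/\fn_0^2$. Passing to the limit gives $\gr S=L[w,\mathbf U]/\mathfrak cL[w,\mathbf U]$ for a set $\mathbf U$ of variables of degree one. The minimal primes over $\mathfrak cL[w,\mathbf U]$ are extended from $L[w]$, so their heights can be computed in the localization $L(\mathbf U)[w]$. Finally, the height of $\mathfrak c$ is unchanged by the field extension $L_0\subset L(\mathbf U)$.
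\end{proof}

\subsection{Generic constancy}

\begin{proof}[Proof of Theorem~\ref{intro:ecodim}]
Apply Theorem~\ref{intro:dgk} to the generic point $\beta$ of $W$, and let $\rho\colon V\to Z$ be the first component of $\mu$. The set $W\cap V$ is dense and open in $W$. By \eqref{eq:local} and Lemma~\ref{l:affine-factor} (which is not needed if $n=0$),
\[
\ecodim(\cO_{X_\infty,\alpha})=\ecodim(\cO_{Z,\rho(\alpha)})\qquad\text{for all }\alpha\in V.
\]
For $s\in Z$ we have $\dim_sZ=\dim\cO_{Z,s}+\trdeg_kk_s$. Since $k$ is perfect, the conormal sequence gives $\dim_{k_s}(\Omega_{Z/k}\otimes k_s)=\edim\cO_{Z,s}+\trdeg_kk_s$. Therefore
\[
\ecodim(\cO_{Z,s})=\dim_{k_s}(\Omega_{Z/k}\otimes k_s)-\dim_sZ.
\]
Both terms on the right are finite and upper semicontinuous in $s$. So they are constant on a dense open subset of the closure of $\rho(\beta)$. The preimage of that subset in $W\cap V$ is open and contains $\beta$.
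\end{proof}

\end{document}
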